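# Seeing All of the Peninsula in JT Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much of the bulk an observer can reach by causal operations when quantum matter backreacts strongly. We work in semiclassical Jackiw–Teitelboim gravity with an arbitrary matter theory, without expanding in the backreaction. Iterated Connes cocycle flows, each acting on the region already seen, converge to the outermost quantum extremal surface. We then impose the stricter rule that every unitary lie in the causal wedge both before and after it acts. Finite sequences of such unitaries still reconstruct the whole outermost wedge, provided the generalized entropy obeys a convexity condition along one geodesic. The condition holds throughout a finite range of the gravitational coupling, and also for some arbitrarily long peninsulas.

## 1 Introduction

Operators in the causal wedge can be reconstructed from the bulk equations of motion by the HKLL procedure [1]. Operators behind the outermost quantum extremal surface (QES) are conjectured to be exponentially hard to reconstruct [2]. The region in between is called the peninsula. Can an observer who acts only where causality allows gain access to all of it?

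Two partial answers are known. Levine, Shahbazi-Moghaddam and Soni [3] considered $N$ quantum fields and a peninsula of size $NG_N\ll1$. They showed that the backreaction of Connes cocycle flow moves the peninsula into the past of the boundary, or into its future, to first order in $NG_N$. They left open whether this amounts to reconstruction. They also identified an obstacle, *gravitational spreading*, which they could avoid at leading order: the horizon moves while the unitary is being applied, and may hide the region on which it still has to act.

Engelhardt, Penington and Shahbazi-Moghaddam [4], following [5], treated peninsulas of any size by zigzagging between the future and past horizons. Their argument is classical and uses the null energy condition, so it does not apply to a peninsula created by entanglement. The later work known to us either uses boundary modular flow, which is not a causal operation [6], or remains perturbative [7].

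Here we treat quantum matter and finite backreaction together, in Jackiw–Teitelboim (JT) gravity. We borrow the cocycle from [3] and the idea of alternating between horizons from [4]. The link between quantum expansions and energy-minimizing states is due to Wall [8] and to Bousso, Chandrasekaran and Shahbazi-Moghaddam [9]. Our field-theoretic input is a theorem of Ceyhan and Faulkner [10]. The main new ingredient is a recursion that carries out a strongly backreacting cocycle without ever acting outside the current causal wedge.

Our results concern semiclassical JT gravity with reflecting boundaries. We make no claim about higher dimensions. The paper is organized as follows.

- In Sec. 2 we define the model and state the exact backreaction of cocycle flow. The derivations are in Appendix A.
- In Sec. 3 we show that a single flow can miss almost all of a long peninsula. Iterated flows reach exactly the outermost QES, whatever the size of the peninsula (Theorem 1).
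- In Sec. 4 we prove the main result (Theorem 2). Under a convexity condition, the same surface is reached by steps that each stay inside the current causal wedge. This gives reconstruction as well as visibility. An approximation lemma is deferred to Appendix B.
- In Sec. 5 we discuss what remains open.

## 2 Summary of the model and of cocycle flow

### 2.1 The set-up

Label a point of AdS$_2$ by the Poincaré times $a<b$ at which its two light rays meet the right boundary, so that $ds^2=-4\,da\,db/(b-a)^2$. We identify the point, and its right wedge, with the interval $J=(a,b)$.

We assume the following standard properties of the matter theory.

1. The isometries act by a positive-energy representation $U$ with an invariant vacuum $\Omega$. We write $H$ for the global Hamiltonian, $P(t_0)\ge0$ for the generator of $(t-t_0)^2\partial_t$, and $K_J$ for the generator of the boost $\frac{(t-a)(b-t)}{b-a}\partial_t$.
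2. The wedge algebras $\mathcal M(J)$ are covariant and increase with $J$. The vacuum is cyclic and separating for them, with modular operator $\Delta=e^{-2\pi K_J}$.
3. If open intervals $L_i$ cover $\bar J$, then $\mathcal M(J)\subset\bigvee_i\mathcal M(L_i)$. This holds whenever wedge algebras are generated by boundary operators.

The observer may also hold a finite-dimensional reference system entangled with the matter, together with ancillas. We include these in every $\mathcal M(J)$, and extend $\Omega$ by a maximally entangled state with a mirror copy. Properties 1–3 are unaffected.

Let $\mathcal D$ be the space of finite-energy vectors, with norm $\|(1+H)^{1/2}\chi\|$. The initial state is a unit vector $\psi\in\mathcal D$. We assume that its relative entropy $S_{\rm rel}(J)$ with respect to $\Omega$ on $\mathcal M(J)$ is finite and continuously differentiable in $(a,b)$.

Normalize the dilaton $\phi$ as an entropy. Near the right boundary $\phi\to q(t)/z$, where $z=(b-a)/2$ and $q$ is a quadratic polynomial. The vector field $q\,\partial_t$ is the $SL(2,\mathbb R)$ charge of the boundary particle [11]. Boundary time $\tau$ obeys $\phi_r\,dt/d\tau=q(t)$, where $\phi_r$ is the renormalized boundary dilaton. The physical boundary therefore covers an interval on which $q>0$, and the wedge of this interval is the causal wedge.

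Let $q(a,b)$ be the symmetric bi-affine function with $q(t,t)=q(t)$, and define

$$
\phi_q(J)=\frac{2q(a,b)}{b-a},\qquad q_+(J)=\frac{2q(b)}{b-a},\qquad q_-(J)=\frac{2q(a)}{b-a}. \tag{2.1}
$$

Here $\phi_q$ is the source-free dilaton with the same asymptotics as $\phi$.

Integrating the constraint $\partial_\lambda^2\phi=-2\pi\langle T_{\lambda\lambda}\rangle$ along a light ray gives $\phi=\phi_q-2\pi\langle K_J^{R}\rangle$, where $K^R_J$ is the boost energy in the right wedge. The matter entropy is $2\pi\langle K^R_J\rangle-S_{\rm rel}$ up to a constant. Dropping the constant,

$$
S_{\rm gen}(J)=\phi_q(J)-S_{\rm rel}(J). \tag{2.2}
$$

The same integration on the left shows that $\phi_q(J)-2\pi\langle K_J\rangle$ is fixed by the left boundary. An operation on the right that takes $\psi$ to $\chi$ therefore changes the charge to

$$
q_\chi(t)=q_\psi(t)-\pi\big(\langle P(t)\rangle_\chi-\langle P(t)\rangle_\psi\big). \tag{2.3}
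$$

We take (2.2) and (2.3) as the definition of the semiclassical model. They involve no expansion in $NG_N$.

Define the quantum expansions and the entropy slopes by

$$
\begin{aligned}
\Theta_+&=(b-a)\,\partial_aS_{\rm gen}, &\qquad \Theta_-&=-(b-a)\,\partial_bS_{\rm gen},\\
\alpha_+&=-(b-a)\,\partial_aS_{\rm rel}, & \alpha_-&=(b-a)\,\partial_bS_{\rm rel}.
\end{aligned}
$$

Monotonicity of relative entropy gives $\alpha_\pm\ge0$, and differentiating (2.2) gives

$$
\Theta_\pm=q_\pm+\alpha_\pm . \tag{2.4}
$$

By a QES we mean an interval with $\Theta_\pm=0$ that contains the initial physical boundary. We assume that one exists, call it $J_X$, and choose the coordinate $t$ so that it is bounded.

### 2.2 Two exact properties

Say that a unit vector $\chi\in\mathcal D$ *differs from $\psi$ only in $J$* if the two agree on the commutant $\mathcal M(J)'$.

**Property 1 (barrier).** *If $\chi$ differs from $\psi$ only in $J$, then $(q_\chi)_\pm(J)\le\Theta_\pm(J)$, where the right side is evaluated in $\psi$.*

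In particular, if $\chi$ differs from $\psi$ only in $J_X$, then $q_\chi\le0$ at both ends of $J_X$. Since $q_\chi$ is quadratic, the set

$$
I(\chi)=\{t\in J_X:\ q_\chi(t)>0\}
$$

is an interval or is empty. It is the physical boundary in the state $\chi$.

The cocycle flow of a state $\chi$ on $J$ is

$$
\chi_s=u_s\chi,\qquad u_s=(D\Omega:D\chi)_{-s/2\pi}\in\mathcal M(J).
$$

The operator $u_s$ is unitary if $\chi$ is faithful on $\mathcal M(J)$. Otherwise it is a partial isometry with $u_s^*u_s\chi=\chi$, which one ancilla qubit completes to a unitary.

**Property 2 (backreaction).** *Let $\chi\in\mathcal D$ have charge $q$, and let its relative entropy be finite and differentiable at $J$, with slopes $\alpha_\pm$. Then $\chi_s$ is a continuous path in $\mathcal D$. It agrees with $\chi$ on $\mathcal M(J)'$ and with $e^{isK_J}\chi$ on $\mathcal M(J)$. Its charge is*

$$
q_s(t)=q(t)+(1-e^{-s})\,\alpha_+\frac{(t-a)^2}{2(b-a)}-(e^{s}-1)\,\alpha_-\frac{(b-t)^2}{2(b-a)} . \tag{2.5}
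$$

*Equivalently, $\phi_q(J)$ is unchanged and $q_\pm(J)$ becomes $\Theta_\pm-e^{\mp s}\alpha_\pm$.*

## 3 Seeing the peninsula at finite backreaction

### 3.1 One flow is not enough

For $s>0$, the first correction in (2.5) is the time advance used in [3]. The second comes from a positive-energy shock. It is negligible at first order, but at finite backreaction it limits what one flow can do.

As an example, take a time-symmetric coherent state of a massless scalar, for which $S_{\rm gen}=\phi$. Let $\sigma$ be proper distance from $X$ along the symmetric slice, and let $\phi_X$ be the dilaton at $X$. Choose the energy density $\varepsilon$ so that $2\pi\varepsilon=\phi_X/2$ for $0<\sigma<\ell$, with $\varepsilon=0$ further out. The constraint $\phi''=\phi-2\pi\varepsilon$ gives

$$
\phi=\tfrac12\phi_X(1+\cosh\sigma)\quad(\sigma<\ell),\qquad \phi_q=\phi_X\cosh\tfrac\ell2\,\cosh(\sigma-\tfrac\ell2).
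$$

The causal surface is at $\sigma=\ell/2$, where $\alpha_\pm=\frac12\phi_X\sinh\frac\ell2$.

Scale $t$ so that $I(\psi)=(-1,1)$, and hence $J_X=(-e^{\ell/2},e^{\ell/2})$. For a flow on $I(\psi)$ and $|t|>1$, maximizing (2.5) over $s$ gives

$$
\max_s q_s(t)=\tfrac12\phi_X\cosh\tfrac\ell2\,\big(1-t^2+\tanh\tfrac\ell2\big).
$$

So no single cocycle flow on the causal wedge sees beyond $|t|=\sqrt2$, however large $\ell$ is.

### 3.2 Iterating the flow

Suppose first that the observer may act on any region that has already been seen. Put $J^0=I(\psi)$. Given $J^k=(a^k,b^k)$, let $\psi^k_s$ be the cocycle flow of $\psi$ on $J^k$. Let $J^{k+1}$ be the connected component of $J^k\cup\bigcup_sI(\psi^k_s)$ that contains $J^k$.

**Theorem 1.** *The intervals $J^k$ increase to a QES that is contained in every QES. No operation localized in this outermost wedge extends the boundary beyond it.*

*Proof.* If $J^k$ lies in a QES, Property 1 shows that $J^{k+1}$ does too. The limit $J^\infty=(a,b)$ therefore lies in every QES.

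Suppose $\Theta_+(J^\infty)>0$. Fix $s$ with $\Theta_+-e^{-s}\alpha_+>0$ at $J^\infty$. The polynomial (2.5) depends continuously on the interval. So for large $k$ the charge of $\psi^k_s$ is positive on a fixed neighborhood of $b$, and this neighborhood contains $b^k$. Then $b^{k+1}>b$, a contradiction. Hence $\Theta_+(J^\infty)\le0$.

For the opposite inequality, note that $\Theta_+(a,b^0)\ge0$ by (2.4), since $q_\psi(b^0)=0$. If $b^{k+1}>b^k$, there are points $b'>b^k$ arbitrarily close to $b^{k+1}$ at which some $\psi^k_s$ has positive charge. That state differs from $\psi$ only in $(a,b')$, so Property 1 gives $\Theta_+(a,b')>0$. By continuity, $\Theta_+(a,b^k)\ge0$ for every $k$, and so $\Theta_+(J^\infty)\ge0$.

The same argument applies to $\Theta_-$. The last claim is Property 1. ∎

Theorem 1 does not address gravitational spreading. The interval $J^k$ need not fit inside the causal wedge of any one geometry. Even on $J^0$, a flow with $s>0$ generically makes $q(a^0)$ negative, so the boundary loses contact with part of the region on which it is acting. We now deal with this problem.

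## 4 Seeing the peninsula causally

### 4.1 Causal protocols and the main result

Call an operator $v$ *smooth* if $t\mapsto e^{itH}ve^{-itH}$ is smooth in norm. Such operators act continuously on $\mathcal D$.

A *causal step* takes $\chi$ to $v\chi$, where $v\in\mathcal M(L)$ is a smooth unitary and

$$
\bar L\subset I(\chi)\cap I(v\chi). \tag{4.1}
$$

A *protocol* is a finite sequence of causal steps, possibly using fresh ancillas. Let $\mathcal V(\chi)$ be the union of the intervals $I(\chi')$ over all states $\chi'$ that protocols reach from $\chi$. Three facts follow directly from the definition.

- A protocol can be run backwards.
- $\mathcal V(\chi)$ is an interval or is empty, because consecutive boundary intervals overlap.
- Protocols are *stable*: a protocol for $\chi$ is also one for all states sufficiently close to $\chi$ in $\mathcal D$.

To state our hypothesis, choose a spacelike geodesic from $X$ to the right boundary. In a suitable coordinate it consists of the points $J_\sigma=(-e^{-\sigma},e^{-\sigma})$, where $\sigma\ge0$ is proper length and $J_0=J_X$. For every quadratic $q$, (2.1) gives $\phi_q'=\frac12(q_++q_-)$ and $q_\pm'=\phi_q$ along this geodesic. Writing $S=S_{\rm gen}$, we obtain

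$$
S'=\tfrac12(\Theta_++\Theta_-),\qquad \Theta_\pm'=S-\mathcal T_\pm,\qquad \mathcal T_\pm:=-\alpha_\pm'-S_{\rm rel}. \tag{4.2}
$$

The functions $\mathcal T_\pm$ depend only on the matter state. In a coherent state they are $2\pi$ times the energy density plus or minus the flux. Let $F$ solve

$$
F''=F-\max(\mathcal T_+,\mathcal T_-),\qquad F(0)=S(0),\quad F'(0)=0 .
$$

**Condition (C).** *Along some such geodesic, $\alpha_\pm$ are bounded and Lipschitz, and $F''\ge\rho$ almost everywhere for some $\rho>0$.*

**Theorem 2.** *If (C) holds, then $\mathcal V(\psi)=J_X$. In particular, $X$ is the outermost QES, and for every $\sigma>0$ there is a protocol whose boundary intervals cover $\bar J_\sigma$.*

The convexity in (C) is easy to check in two cases.

- *Time-symmetric slices.* Here $F=S_{\rm gen}$, so the requirement is that the generalized entropy be uniformly convex along the slice. The example of Sec. 3.1 satisfies this with $\rho=\phi_X/2$ for every $\ell$.
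- *Finite coupling below a threshold.* It suffices that $\mathcal T_\pm\le S(0)-\rho$. Since $\phi_q(J_X)\ge\phi_q(I(\psi))=2\pi\phi_r/\beta$, with $\beta$ the inverse temperature, this holds whenever

$$
\frac{2\pi\phi_r}{\beta}>S_{\rm rel}(J_X)+\max_\pm\,\sup_\sigma|\alpha_\pm'| . \tag{4.3}
$$

The left side of (4.3) is of order $1/G_N$ and the right side is of order $N$. So (4.3) covers the perturbative regime of [3] and extends to a finite value of $NG_N$.

The proof has two parts. Sec. 4.2 shows that a flow can be carried out causally if its support is visible from every state along it. Sec. 4.3 establishes that visibility using flows on smaller intervals, and shows that the recursion ends.

### 4.2 Following a flow by causal steps

**Lemma 1.** *Let $\chi_s$, $0\le s\le s_*$, be a cocycle flow on $J\subset J_X$ as in Property 2, starting from a state $\chi$ that differs from $\psi$ only in $J_X$. Suppose $\bar J\subset\mathcal V(\chi_s)$ for every $s$. Then protocols take $\chi$ arbitrarily close in $\mathcal D$ to $\chi_{s_*}$, tensored with a state of the ancillas. In particular, $I(\chi_{s_*})\subset\mathcal V(\chi)$.*

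*Proof.* For each $s$ there are finitely many open intervals $L_i$ covering $\bar J$, and protocols $V_i$, with $\bar L_i\subset I(V_i\chi_s)$. By stability and continuity, the same $L_i$ and $V_i$ work for nearby $s$. By compactness, $[0,s_*]$ splits into finitely many segments, on each of which a single choice works.

It is enough to cross one segment $[s_0,s_1]$ with arbitrary accuracy. Stability then lets us concatenate the segments, choosing the accuracies from last to first.

Write $\xi_0=\chi_{s_0}$ and $\xi_1=\chi_{s_1}$. The contraction $x=u_{s_1}u_{s_0}^*\in\mathcal M(J)$ satisfies $x\xi_0=\xi_1$ and $x^*\xi_1=\xi_0$. Lemma 4 of Appendix B gives a product $w=w_m\cdots w_1$ of smooth unitaries $w_l\in\mathcal M(L_{i(l)})$, using one ancilla qubit, with $w\xi_0$ as close to $\xi_1$ as we wish. Take it close enough that the $V_i$ also work for $w\xi_0$.

Now add a register in a uniform superposition of $n$ basis states, which we call branches. The charge of the total state is the average of the charges of the branches. For $j=1,\dots,n$, and for each $j$ for $l=1,\dots,m$, do the following:

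1. Run $V_{i(l)}$ on all branches other than $j$.
2. Apply $w_l$ on branch $j$.
3. Run $V_{i(l)}$ backwards on all branches other than $j$.

At every moment, each branch other than $j$ is partway through $V_{i(l)}$, having started from $\xi_0$ or from $w\xi_0$. Before and after each step, its charge on the closed support of that step is therefore at least some $m_0>0$. Branch $j$ is in one of $m+1$ fixed states, so its charge on $\bar J_X$ is at least some $-M$.

Neither constant depends on $n$. The total charge is at least $((n-1)m_0-M)/n$, which is positive for large $n$, so every step obeys (4.1). At the end every branch is in the state $w\xi_0$. ∎

### 4.3 Nested flows

A flow boosts the state in its wedge and does nothing else there. After nested flows, the innermost wedge thus contains a boosted copy of the original matter state, paired with a new charge. This is the viewpoint of the kink transform [12], and it makes the problem finite-dimensional.

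A *position* is a triple $(\chi,g,\sigma)$ such that:

- $\sigma>0$, and $g$ is an isometry with $g\bar J_\sigma\subset J_X$;
- $\chi$ differs from $\psi$ only in $J_X$;
- $\chi$ agrees with $U(g)\psi$ on $\mathcal M(gJ_\sigma)$.

Pull back the vector field $q_\chi\partial_t$ by $g$. Define $S$ and $\Theta_\pm$ on $[\sigma,\infty)$ by (2.2) and (2.4), using this charge and the *original* functions $S_{\rm rel}$ and $\alpha_\pm$. They obey (4.2) with the original $\mathcal T_\pm$. Call the position *good* if, at $\sigma$,

$$
\Theta_\pm>0,\qquad S\ge F,\qquad \sqrt{\Theta_+\Theta_-}\ge F'. \tag{4.4}
$$

**Lemma 2.** *Assume (C). If a solution of (4.2) satisfies (4.4) at $\sigma$, with $\Theta_\pm=0$ allowed, then it satisfies (4.4) at all larger $\sigma$, and $\Theta'_\pm\ge\rho$ there.*

*Proof.* Put $D=S-F$ and $E=\sqrt{\Theta_+\Theta_-}-F'$. As long as $D>-\rho/2$, we have $\Theta_\pm'\ge D+F''>0$, so both expansions are positive. The inequality of arithmetic and geometric means then gives

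$$
D'\ge E,\qquad E'\ge(D+F'')\frac{\Theta_++\Theta_-}{2\sqrt{\Theta_+\Theta_-}}-F''\ge D .
$$

The propagator of the system $D'=E$, $E'=D$ has nonnegative entries, so $D$ and $E$ stay nonnegative. Hence $D>-\rho/2$ never fails, and $\Theta_\pm'\ge F''\ge\rho$. ∎

*Proof of Theorem 2.* Let $A>0$ bound both $\alpha_\pm$ and their Lipschitz constants, and put $\lambda=1+\rho/4A$. Define the *margin* of a good position by

$$
\mu=\min\Big(\Theta_+,\ \Theta_-,\ \frac{\Theta_+\Theta_-}{4\lambda A}\Big),
$$

evaluated at $\sigma$. We prove by induction on $n$ that

$$
\mu>A\lambda^{-n}\quad\Longrightarrow\quad g\bar J_\sigma\subset\mathcal V(\chi). \tag{4.5}
$$

Since $\mathcal V(\chi)$ is an interval, we need only show that it contains both endpoints. We treat the future endpoint. For the past endpoint, exchange $+$ with $-$ and $s$ with $-s$.

If $\Theta_+>A$, then $q_+=\Theta_+-\alpha_+>0$, and the endpoint already lies in $I(\chi)$. This settles $n=0$. Otherwise set

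$$
\delta=\frac{\Theta_+}{4A}\le\frac14,\qquad e^{s_*}=\frac{4A}{\Theta_+},\qquad \sigma'=\sigma+\delta,
$$

and let $\chi_s$, $0\le s\le s_*$, be the cocycle flow of $\chi$ on $gJ_{\sigma'}$. Property 2 applies because $\sigma'>\sigma$.

*The flow reveals the endpoint.* In the frame of $g$, (2.5) gives the charge of $\chi_{s_*}$ at the future end of $J_\sigma$:

$$
\begin{aligned}
q_+(J_\sigma)&=\Theta_+-\alpha_+(\sigma)+(1-e^{-s_*})\,\alpha_+(\sigma')\cosh^2\tfrac\delta2-(e^{s_*}-1)\,\alpha_-(\sigma')\sinh^2\tfrac\delta2\\
&\ge\Theta_+-A\delta-Ae^{-s_*}-Ae^{s_*}\delta^2\\
&=\tfrac14\Theta_+>0 .
\end{aligned}
\tag{4.6}
$$

*Every state along the flow has a larger margin.* Let $g_s$ be the boost of $J_{\sigma'}$ by rapidity $s$. By Property 2, $(\chi_s,gg_s,\sigma')$ is a position.

Pulling back by $g_s$ fixes $\phi_q(J_{\sigma'})$ and multiplies $q_\pm(J_{\sigma'})$ by $e^{\pm s}$. The new position thus has $q_\pm=e^{\pm s}\Theta_\pm(\sigma')-\alpha_\pm(\sigma')$, which means

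$$
\widetilde S=S(\sigma'),\qquad \widetilde\Theta_\pm=e^{\pm s}\Theta_\pm(\sigma').
$$

It is good by Lemma 2. That lemma also gives $\Theta_+(\sigma')\ge\Theta_++\rho\delta=\lambda\Theta_+$ and $\Theta_-(\sigma')\ge\Theta_-$. Therefore

$$
\widetilde\Theta_+\ge\lambda\Theta_+,\qquad \widetilde\Theta_-\ge e^{-s_*}\Theta_-=\frac{\Theta_+\Theta_-}{4A},\qquad \widetilde\Theta_+\widetilde\Theta_-\ge\lambda\,\Theta_+\Theta_- .
$$

Each of the three entries in the new margin is at least $\lambda\mu$.

By the inductive hypothesis, $g\bar J_{\sigma'}\subset\mathcal V(\chi_s)$ for all $0\le s\le s_*$. Lemma 1 then gives $I(\chi_{s_*})\subset\mathcal V(\chi)$, and by (4.6) this set contains the endpoint. This proves (4.5).

Finally, apply Lemma 2 to $\psi$, starting at $\sigma=0$. For every $\sigma>0$, the position $(\psi,\mathrm{id},\sigma)$ is good, with $\Theta_\pm\ge\rho\sigma$. So $\bar J_\sigma\subset\mathcal V(\psi)$, and hence $\mathcal V(\psi)=J_X$.

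Finitely many protocols cover the compact set $\bar J_\sigma$, and running each forwards and then backwards joins them into one. By Property 1, no protocol leaves any QES, so $J_X$ is contained in every QES. ∎

The proof also bounds the depth of the recursion. Coming within proper distance $\sigma$ of $X$ takes $O(\log(1/\sigma))$ levels of nested flows.

### 4.4 From seeing to reconstruction

**Corollary.** *Assume (C). Let $\mathcal N$ be generated by the operators $V^*OV$, where $V$ is a protocol for $\psi$ and $O\in\mathcal M(L)$ with $\bar L\subset I(V\psi)$. Then $\mathcal N\supset\mathcal M(J_\sigma)$ for every $\sigma>0$.*

*Proof.* If $v$ is a causal step following $V$, then $vV=V(V^*vV)$. By induction, every protocol belongs to $\mathcal N$. Hence so does each $O=V(V^*OV)V^*$. These intervals $L$ cover $\bar J_\sigma$ by Theorem 2, and additivity completes the proof. ∎

Each $O$ here lies in the causal wedge of the geometry in which it is applied. So the whole interior of the outermost wedge is reconstructed from causal-wedge operators alone.

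Condition (4.1) is also what is needed to avoid gravitational spreading. Take $N$ identical copies of the matter theory and its state, with $NG_N$ fixed. Apply each causal step to one copy at a time. By (2.3), the charge moves along the straight line between its values before and after the step, so $\bar L$ stays inside the boundary interval throughout.

Each single-copy gate therefore lies a finite distance inside the current causal wedge, and changes the charge by a relative amount $O(1/N)$. This is the regime in which HKLL applies. A protocol of $k$ steps uses $kN$ such gates, with $k$ independent of $N$. A probe field on which the gates do not act is left undisturbed and experiences only the motion of the boundary.

## 5 Discussion

### The converse of the python's lunch conjecture

Theorem 1 characterizes the outermost QES causally for all the states of Sec. 2.1. Theorem 2 gives simple reconstruction up to that surface, but only under (C).

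On a time-symmetric slice, the absence of a python's lunch corresponds to $S_{\rm gen}'>0$, whereas we assume $S_{\rm gen}''\ge\rho$. A sufficiently dense lump of matter can satisfy the first condition and violate the second. A flow can then make one expansion negative further out, and our induction stops. We do not know whether Theorem 2 survives in that case.

### Cost and scope

We bound the depth of the recursion and the dependence of the gate count on $N$. We do not bound the $N$-independent number of steps $k$, since Lemma 4 is not quantitative. We also take HKLL for a single gate as given, and do not estimate the fluctuations of the boundary trajectory at finite $N$.

The protocols depend on the state, as the cocycle does. They visit many geometries, and we do not claim that any one of these has the whole outermost wedge as its causal wedge.

### Higher dimensions

Lemma 1 uses only additivity and the linearity of the backreaction in the state. Sec. 4.3 also uses the fact that the JT metric is fixed and the backreaction is described by three charges. Extending Theorem 2 to higher dimensions would require a replacement for that fact.

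## A Deriving Properties 1 and 2

In a positive-energy representation of the isometry group, every generator $G$ obeys $\|G\xi\|\le C\|(1+H)\xi\|$. Hence $\mathcal D\subset D(|G|^{1/2})$, the expectation values of the generators are continuous on $\mathcal D$, and isometries preserve $\mathcal D$. Moreover, $P(a)+P(b)$ is conjugate to a positive multiple of $H$. So a vector with finite $\langle P(a)\rangle$ and $\langle P(b)\rangle$ lies in $\mathcal D$.

Write $c_r$ and $c_r'$ for the cocycles $(D\Omega:D\chi)_r$ of an algebra and of its commutant. Write $S_{\rm rel}$ and $\bar S_{\rm rel}$ for the two relative entropies. We use two results from Sec. 2 of [10]. The first is the identity

$$
c_r\chi=\Delta^{ir}c_r'\chi . \tag{A.1}
$$

The second is Lemma 1 together with the corollary to Lemma 2 of that paper. Let $\mathcal M_y=e^{iyP}\mathcal M_0e^{-iyP}$ be the decreasing family of a half-sided modular inclusion, with $\Delta^{-ir}P\Delta^{ir}=e^{2\pi r}P$. Suppose that $\langle P\rangle_\chi$, $S_{\rm rel}$ and $\bar S_{\rm rel}$ are finite at $y=0$, and that $S_{\rm rel}$ is differentiable there. Then

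$$
2\pi\langle P\rangle_{c'_r\chi}=-\partial_yS_{\rm rel}+e^{-2\pi r}\partial_y\bar S_{\rm rel}. \tag{A.2}
$$

We also need a form of the familiar sum rule, which we prove under our assumptions.

**Lemma 3.** *For a unit vector $\chi\in\mathcal D$, $S_{\rm rel}(J)$ is finite if and only if $\bar S_{\rm rel}(J)$ is, and then $S_{\rm rel}-\bar S_{\rm rel}=2\pi\langle K_J\rangle$.*

*Proof.* The function $f(r)=\langle\chi,c_r\chi\rangle$ is the characteristic function of the logarithm of the relative modular operator. This distribution has an integrable positive part and mean $-S_{\rm rel}$. Define $\bar f$ in the same way from $c'_r$, and put $k(r)=\langle\chi,\Delta^{ir}\chi\rangle$. By (A.1),

$$
f=\bar f+k-1+\big\langle(\Delta^{-ir}-1)\chi,\,(c_r'-1)\chi\big\rangle .
$$

If $\bar S_{\rm rel}<\infty$, then $\bar f$ and $k$ have imaginary derivatives at $0$. The two vectors in the last term have squared norms $2-2\,\mathrm{Re}\,k$ and $2-2\,\mathrm{Re}\,\bar f$, which are $o(r)$. Thus $f'(0)=-i(\bar S_{\rm rel}+2\pi\langle K_J\rangle)$.

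Differentiability of a characteristic function at $0$ implies that the symmetrically truncated means converge to $-if'(0)$ [13]. One tail is integrable, so the mean is finite and has this value. The converse follows by exchanging the algebra with its commutant. ∎

*Proof of Property 1.* For $J'\supseteq J$, the states $\chi$ and $\psi$ have the same $\bar S_{\rm rel}(J')$. By (2.3), the difference of their values of $\phi_q(J')$ is $2\pi$ times the difference of their values of $\langle K_{J'}\rangle$. Lemma 3 then gives

$$
\phi_{q_\chi}(J')-S_{\rm gen}^{\psi}(J')=S_{\rm rel}^{\chi}(J').
$$

The right side does not decrease as $J'$ grows. Taking one-sided derivatives in each endpoint at $J'=J$ gives the claim. ∎

*Proof of Property 2.* Put $r=-s/2\pi$. The statements about $\mathcal M(J)$ and its commutant follow from (A.1). Both relative entropies of $\chi$ are finite by Lemma 3.

Apply (A.2) to the family $\mathcal M(a',b)$, for which $P=P(b)$ and $\partial_y=(b-a)^2\partial_a$. Using (A.1) to pass from $c_r'$ to $c_r$ gives

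$$
2\pi\big(\langle P(b)\rangle_{\chi_s}-\langle P(b)\rangle_\chi\big)=(e^{-s}-1)(b-a)\,\alpha_+ .
$$

Next apply (A.2) to the family $\mathcal M(a,b')'$, whose commutant cocycle is $c_r$ itself:

$$
2\pi\big(\langle P(a)\rangle_{\chi_s}-\langle P(a)\rangle_\chi\big)=(e^{s}-1)(b-a)\,\alpha_- .
$$

In particular, $\chi_s\in\mathcal D$. The flow preserves both relative entropies at $J$, so it preserves $\langle K_J\rangle$ by Lemma 3. These three expectation values determine the charge and give (2.5).

They also show that $\langle H\rangle_{\chi_s}$ is continuous in $s$. Since $\chi_s$ is continuous in the Hilbert norm, it is continuous in $\mathcal D$. ∎

## B Approximating an operation by local smooth unitaries

The Lie-algebraic step below is the usual universality argument of quantum control, as in [14]. The additional point is convergence of the energy, which we need because the energy determines the geometry.

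**Lemma 4.** *Let $\xi_0,\xi_1\in\mathcal D$ be unit vectors, and let $x\in\mathcal M(J)$ be a contraction with $x\xi_0=\xi_1$ and $x^*\xi_1=\xi_0$. Let open intervals $L_i$ cover $\bar J$. Then $i\,\xi_1\otimes|1\rangle$ is a limit in $\mathcal D$ of vectors $w(\xi_0\otimes|0\rangle)$, where $w$ is a finite product of smooth unitaries, each in some $\mathcal M(L_i)\otimes M_2$.*

*Proof.* Put

$$
h=x\otimes|1\rangle\langle0|+x^*\otimes|0\rangle\langle1|,\qquad \eta_\pm=\xi_0\otimes|0\rangle\pm\xi_1\otimes|1\rangle .
$$

Then $h\eta_\pm=\pm\eta_\pm$, so $e^{i\pi h/2}$ produces the target exactly.

*Norms.* Let $f_\epsilon(t)=f(t/\epsilon)/\epsilon$, where $f\ge0$ is smooth, supported in $[-1,1]$, and has integral one. For bounded $y$ define

$$
y_\epsilon=\int f_\epsilon(t)\,e^{itH}ye^{-itH}\,dt .
$$

Then $\|[H,y_\epsilon]\|\le C\|y\|/\epsilon$. For $\epsilon\le1$, the norm $\|\eta\|_\epsilon=\|(H+1/\epsilon)^{1/2}\eta\|$ dominates that of $\mathcal D$.

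By interpolation between the Hilbert space and $D(H)$, a smooth $y$ has operator norm at most $\|y\|+\epsilon\|[H,y]\|$ with respect to $\|\cdot\|_\epsilon$. So for self-adjoint contractions $y$ and $|\theta|\le\pi/2$, both $y_\epsilon$ and $e^{i\theta y_\epsilon}$ are bounded in this norm, uniformly in $y$ and $\epsilon$.

*Smoothing.* We claim that $\|(h_\epsilon\mp1)\eta_\pm\|_\epsilon\to0$. Split $\eta_\pm=\eta_<+\eta_>$ at $H=1/\epsilon$. Finite energy gives

$$
\|\eta_>\|_\epsilon\to0,\qquad \|\eta_>\|=o(\epsilon^{1/2}),\qquad \|H\eta_<\|=o(\epsilon^{-1/2}).
$$

The first estimate disposes of $\eta_>$. For $|t|\le\epsilon$, the other two give

$$
\|(h\mp1)e^{-itH}\eta_<\|\le2\|e^{-itH}\eta_<-\eta_\pm\|=o(\epsilon^{1/2}).
$$

Let $\zeta=(h_\epsilon\mp1)\eta_<$. Integrating the last bound against $f_\epsilon$ gives $\|\zeta\|=o(\epsilon^{1/2})$. Integrating it against $f_\epsilon'$, which has integral zero, gives $\|[H,h_\epsilon]\eta_<\|=o(\epsilon^{-1/2})$. Hence $\|H\zeta\|=o(\epsilon^{-1/2})$. By Cauchy–Schwarz, $\|\zeta\|_\epsilon\to0$, which proves the claim.

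*Localizing.* Choose intervals $L_i'$ with $\bar L_i'\subset L_i$ that still cover $\bar J$. By additivity, applied to a slightly smaller cover, the $*$-algebra generated by the smooth elements of the $\mathcal M(L_i')$ has $\mathcal M(J)$ in its strong closure. Kaplansky's theorem gives contractions in this algebra that converge to $x$ in the strong-$*$ topology.

Let $y$ be built from such a contraction as $h$ is built from $x$. At fixed $\epsilon$, both $y_\epsilon\to h_\epsilon$ and $[H,y_\epsilon]\to[H,h_\epsilon]$ strongly and boundedly. So $y_\epsilon\to h_\epsilon$ strongly on $D(H)$, and by density on $\mathcal D$.

Choosing first $\epsilon$ and then $y$, we can therefore make $\|(y_\epsilon\mp1)\eta_\pm\|_\epsilon$ as small as we wish. Duhamel's formula and the uniform bound on $e^{i\theta y_\epsilon}$ show that $e^{i\pi y_\epsilon/2}\eta_\pm$ is then arbitrarily close in $\mathcal D$ to $\pm i\eta_\pm$.

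*Factorizing.* Let $\mathcal B_i$ be the smooth elements of $\mathcal M(L_i)$, and let $\mathcal B$ be the algebra they generate. Work in the Banach algebra norm $\|v\|+\|[H,v]\|$, in which convergence implies convergence of the action on $\mathcal D$. For small $\epsilon$, the Riemann sums for $y_\epsilon$ are self-adjoint elements of $\mathcal B\otimes\mathfrak{sl}_2$, and they converge in this norm.

The complex Lie algebra generated by the $\mathcal B_i\otimes M_2$ contains $\mathcal B\otimes\mathfrak{sl}_2$. Indeed, for Pauli matrices $\mathsf X,\mathsf Y,\mathsf Z$,

$$
[p\otimes1,\ p'\otimes \mathsf Z]=[p,p']\otimes \mathsf Z,\qquad [p\otimes \mathsf X,\ p'\otimes \mathsf Y]=i\{p,p'\}\otimes \mathsf Z .
$$

These identities and their cyclic permutations produce $pp'\otimes\mathfrak{sl}_2$ from $p\in\mathcal B_i$ and $p'\otimes\mathfrak{sl}_2$, so induction on word length applies.

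The Trotter product and commutator formulas converge in any Banach algebra. They express $e^{i\pi y_\epsilon/2}$ as a limit of finite products of unitaries $e^{ip}$, each with $p=p^*$ in some $\mathcal B_i\otimes M_2$. ∎
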